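\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\Dir}{\mathcal E}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Coordinate Hit-and-Run in a random basis of constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be an $n$-dimensional polytope with $m$ facets. Consider the Gibbs
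sampler that holds the slacks of $n-1$ randomly chosen constraints fixed and
resamples the current point on the remaining line. We prove that, with a
suitable weight attached to each constraint, this walk mixes from a warm start
in $\tilde O(mn)$ steps. Nothing is assumed about the shape or the position of
$K$. On a transportation polytope, for example, each move pushes flow around a
single cycle. For $m=O(n)$ the bound is nearly quadratic, whereas the best
published bound for coordinate Hit-and-Run is cubic and requires a change to
isotropic coordinates. The weights can be computed in randomized polynomial
time.
\end{abstract}

\section{Introduction}

\subsection{Background}
Since the work of Dyer, Frieze and Kannan~\cite{DFK}, random walks have been
the main tool for sampling from convex bodies. Among the simplest is
\emph{coordinate Hit-and-Run} (CHR), or the Gibbs sampler, which picks a
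coordinate at random and resamples it while keeping the others fixed. It is
used, for instance, on the polytopes of metabolic networks~\cite{CHRR}.

The first polynomial mixing bounds for CHR are due to Narayanan and
Srivastava~\cite{NS} and to Laddha and Vempala~\cite{LaV}. The former show that
$\tilde O(n^7R^4M^4/\eps^4)$ steps suffice from an $M$-warm start when the body
lies between the cubes $[-1,1]^n$ and $[-R,R]^n$. Narayanan, Rajaraman and
Srivastava~\cite{NRS} removed the warm start, and Fernandez~\cite{Fer}
sharpened the underlying isoperimetry. Kook and Vempala~\cite{KV} then proved a
spectral gap of order at least $1/(n^3C_P)$ for a body that contains a unit
ball and has Poincar\'e constant $C_P$. Together with the recent proofs of the
KLS conjecture~\cite{BKL,SZ,BK}, this gives $O(n^3\log(M/\eps))$ steps in
isotropic position.

All these bounds depend on the position of the body. The usual remedy is to
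round it by a linear map, but this has a cost, pointed out in~\cite{NS}. The
Gibbs sampler is attractive when the coordinates have a meaning of their own,
or when its moves should respect a lattice, and a general linear map destroys
both features. It is natural to ask whether a polytope always has a fast Gibbs
sampler \emph{in its own variables}. Walks on polytopes along finitely many
prescribed directions were studied by Diaconis, Lebeau and Michel~\cite{DLM},
in the limit of small steps.

\subsection{Our contribution}
Write the polytope as
\[
 K=\{x\in\R^n: s_i(x)\ge0,\ i\in[m]\},\qquad s_i(x)=b_i-a_i\cdot x .
\]
Its own variables are the slacks $s_i$. For a polytope given in the standard
form $\{s\ge0: As=b\}$ these are the original coordinates. A \emph{basis} is a
set $B$ of $n$ constraints with linearly independent normals, so that
$(s_i)_{i\in B}$ is a coordinate system. Given weights $w\in(0,\infty)^m$, one
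step of the walk $\C_w$ is as follows.
\begin{enumerate}
\item Draw a basis $B$ with probability proportional to
  $\det\big((a_i)_{i\in B}\big)^2\prod_{i\in B}w_i$.
\item Make one step of CHR in the coordinates $(s_i)_{i\in B}$.
\end{enumerate}
The first item is the standard volume sampling distribution, and it does not
depend on the current point. Let $\pi_K$ be the uniform distribution on $K$,
and call $\mu_0$ \emph{$M$-warm} if $\mu_0\le M\pi_K$.

\begin{theorem}\label{thm:intro}
For every polytope $K\subset\R^n$ with $m$ facets there are weights $w$ such
that, from any $M$-warm start, the walk $\C_w$ is within $\eps$ of $\pi_K$ in
total variation after $\tilde O(mnM^2/\eps^2)$ steps. Such weights can be
computed in polynomial time from $O(m)$ independent samples from $\pi_K$.
\end{theorem}

The hidden factor is $\ln n\cdot\ln(nM/\eps)$; see Theorem~\ref{thm:main}. In
particular, the bound does not involve $R$ or the numbers $a_i,b_i$, even
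logarithmically.

If the matrix $(a_i)$ is totally unimodular, every move changes the slacks by
a multiple of a vector in $\{0,\pm1\}^m$. For a transportation polytope, bases
are complements of spanning trees, and a step resamples the flow around a
fundamental cycle of a weighted random spanning tree. For an order polytope,
bases are spanning trees, and a step shifts the variables on one side of a
fundamental cut. (Redundant constraints receive weight zero.)

The bound has the same form as the $O(mn)$ bound of Kannan and
Narayanan~\cite{KN} for the Dikin walk. That walk changes all variables at
once, using a metric recomputed at every point. Walks of that kind now need
fewer iterations~\cite{CK,GSTY}, and we do not claim a faster running time for
polytope sampling in general. The content of Theorem~\ref{thm:intro} is that
exact resampling along lines, drawn from one fixed distribution and defined by
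the constraints themselves, is enough.

\subsection{Technical overview and discussion}
The directions of $\C_w$ are isotropic for the quadratic form
$G=\sum_iw_ia_ia_i^T$. The weights must meet two opposing demands. They must be
large enough that chords are long in the metric $G$, and small enough that $K$
has no direction of large variance in that metric. A general rounding has about
$n^2/2$ parameters with which to do this, while we have only $m$.

We take $w_i$ to be, roughly, the area of facet $i$ divided by its distance
from the barycenter. The matrix $G$ then defines the ellipsoid of Lutwak, Yang
and Zhang. Their Cram\'er--Rao inequality~\cite{LYZ} says that
$G\succeq\Sigma^{-1}/(n+2)$, where $\Sigma$ is the covariance matrix. We need a
bound in the other direction, and Section~\ref{sec:facets} proves
$G\preceq C\ln n\cdot\Sigma^{-1}$. The reason is that if many facets faced one
direction $\theta$, then $\theta\cdot x$ would be close to a concave function
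of the other coordinates. That function is a summand of a log-concave
potential, and Section~\ref{sec:summand} shows that such summands are nearly
affine. This is impossible in isotropic position.

The estimate in Section~\ref{sec:summand} uses the moment
map~\cite{CEK,Kla,Fat}. It is a variant, with a non-sharp constant, of the
tensor estimate behind the proof of the logarithmic Brunn--Minkowski
inequality~\cite{OAI}; see also~\cite{LSX,HZ}. The method is not ours, but we
include a proof of the form we need.

In Section~\ref{sec:dirichlet} we bound the Dirichlet form of the walk. As
in~\cite{KV}, we write a test function as the divergence of a vector field. To
improve on the cubic bound, we take a field tangent to the boundary of a
slightly smaller polytope. The resulting boundary terms are controlled,
direction by direction, with a trace inequality proved by optimal transport.

The theorem has three limitations. It needs a warm start, with polynomial
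dependence on $M/\eps$. Computing the weights requires samples, although
Corollary~\ref{cor:explicit} gives bounds for weights that depend only on the
mean slacks. Finally, we do not know whether $mn$ can be replaced by $n^2$ when
$m\gg n$.

\section{Preliminaries}

\paragraph{Notation}
The letters $c,C$ denote positive universal constants that may change from line
to line. Throughout, $n\ge2$, $K$ is bounded with non-empty interior, and its
$m$ inequalities define distinct facets. We write $\pi=\pi_K$, let $\Sigma$ be
the covariance of $\pi$, and put $h_i=\E_\pi s_i$. The Poincar\'e constant
$C_P(Q)$ of a convex body $Q$ is the least number with
$\Var_{\pi_Q}g\le C_P(Q)\,\E_{\pi_Q}|\nabla g|^2$ for all $g$. We use the KLS
theorem in the following form.

\begin{theorem}[\cite{BKL,SZ,BK,Mil}]\label{thm:kls}
If $Q$ is a convex body with covariance matrix $\Sigma_Q$, then
$C_P(Q)\le C\|\Sigma_Q\|_{\rm op}$.
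\end{theorem}

\subsection{The walk}
For $u\ne0$, let $P_uF(x)$ be the average of $F$ over the chord
$K\cap(x+\R u)$. This is an orthogonal projection in $L^2(\pi)$. The transition
operator of $\C_w$ is $P=\E_uP_u$, where $u$ spans the line on which the $n-1$
retained slacks are constant. Hence $P$ is self-adjoint,
$0\preceq P\preceq I$, and
\begin{equation}\label{eq:dir}
 \Dir(F):=\langle F,(I-P)F\rangle_\pi=\E_u\|F-P_uF\|_{L^2(\pi)}^2 .
\end{equation}
The walk commutes with affine changes of variable, and it is unchanged if $w$
is multiplied by a constant. Put
\[
 G_w=\sum_iw_ia_ia_i^T,\qquad
 \Lambda(w)=\max\big\{1,\|G_w^{1/2}\Sigma G_w^{1/2}\|_{\rm op}\big\}.
\]

\begin{observation}\label{obs:iso}
In coordinates in which $G_w=I$, the unit direction $u$ of a step satisfies
$\E\,uu^T=I/n$.
\end{observation}
\begin{proof}
Let $\tilde a_i=\sqrt{w_i}\,a_i$. By the Cauchy--Binet formula, the basis $B$
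has probability $\det(\tilde a_B)^2$. For $|S|=n-1$ define $c_S$ by
$c_S\cdot y=\det(\tilde a_S,y)$. The set $S$ is retained with probability
$\frac1n\sum_j(c_S\cdot\tilde a_j)^2=|c_S|^2/n$, and then
$u=\pm c_S/|c_S|$. Thus
$\E(u\cdot y)^2=\frac1n\sum_S\det(\tilde a_S,y)^2=|y|^2/n$, by the
Cauchy--Binet formula in $y^\perp$.
\end{proof}

\subsection{Inner polytopes}
For $d\in[0,\infty)^m$ let $K_d=\{x:s_i(x)\ge d_i\text{ for all }i\}$. By the
Brunn--Minkowski inequality, $\ln\vol(K_d)$ is concave in $d$. If $Q=K_d$ has
non-empty interior, let $\sigma_i^Q$ be the surface measure on
$Q\cap\{s_i=d_i\}$ divided by $|a_i|\vol(Q)$. Its total mass is
\begin{equation}\label{eq:rho}
 \rho_i(Q)=-\frac{\partial}{\partial d_i}\ln\vol(K_d).
\end{equation}
We write $\rho_i=\rho_i(K)$. The cone from the barycenter over facet $i$ has
measure $\rho_ih_i/n$, so $\sum_i\rho_ih_i=n$.

\begin{definition}
A vector $d\in(0,\infty)^m$ is a \emph{margin} if $\pi(K_d)\ge3/4$. Weights
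$w$ are \emph{admissible} if there is a margin $d$ with $w_i\ge1/(md_ih_i)$ for
all $i$.
\end{definition}
By concavity, a margin satisfies
\begin{equation}\label{eq:margin}
 \pi(K_{rd})\ge(3/4)^r\ge1-r\qquad(0\le r\le1).
\end{equation}

\section{Convex summands and variance}\label{sec:summand}

\begin{lemma}\label{lem:summand}
Let $\mu=e^{-V_1-V_2}dx$ be a probability measure on $\R^k$ with barycenter
$z$, where $V_1$ is convex and Lipschitz and $V_2:\R^k\to\R\cup\{\infty\}$ is
convex. Then
\[
 \inf_{\ell\text{ affine}}\E_\mu(V_1-\ell)^2
 \le6\,\E_\mu\big[(x-z)\cdot\nabla V_1(x)\big].
\]
\end{lemma}

\begin{proof}
\textbf{Regularization.} Replace $V_2$ by
$\inf_y\{V_2(y)+|x-y|^2/2\delta\}+\delta|x|^2$, convolve both summands with a
sufficiently narrow symmetric mollifier, and normalize. As $\delta\to0$, the
densities converge almost everywhere under a common exponential envelope, and
the gradients of the first summand converge boundedly almost everywhere. Both
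sides of the inequality therefore converge. They are also affine invariant. So
we may assume that $\mu$ is isotropic, that $V_1,V_2$ are smooth, and that
$H=D^2(V_1+V_2)$ lies between two positive multiples of $I$.

\textbf{The moment map.} Write $V=V_1+V_2$ and
$\dv_\mu W=\dv W-\nabla V\cdot W$, and sum over repeated indices. We use the
following facts from~\cite{CEK,Kla,Fat}, which are collected under our
assumptions in~\cite[Sections 2 and 3]{Mil}. There is a smooth field $\tau(x)$
of symmetric matrices (the Hessian of the moment potential), lying between two
positive multiples of $I$, such that:
\begin{enumerate}
\item[(a)] $\dv_\mu\tau=-x$, so that
  $Lg:=\tau^{ij}g_{ij}-x\cdot\nabla g=\dv_\mu(\tau\nabla g)$;
\item[(b)] the tensor $T^{ijl}=\tau^{ia}\partial_a\tau^{jl}$ is symmetric;
\item[(c)] $L\tau^{ab}=\tr(\tau^{-1}T^a\tau^{-1}T^b)+(\tau H\tau)^{ab}-\tau^{ab}$,
  where $T^a=(T^{aij})_{ij}$.
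\end{enumerate}
In this proof, norms of tensors are taken in the metric $\tau^{-1}$. Pointwise
expressions are evaluated after a linear change of coordinates that makes
$\tau=I$ at the point in question.

Fix $u\in C_c^\infty$ and put
\[
 U=D^2u,\quad B=\tau U\tau,\quad F=(L+1)u,\quad W=\tau\nabla F,\quad f=LF .
\]
We have $F_b=(\partial_b\tau^{ij})u_{ij}+Lu_b$. Comparing with the product
rule and using (a) and (b) gives $\dv_\mu B=W$. Hence for smooth $g$,
\begin{equation}\label{eq:dd}
 \E[fg]=\E\tr(B\,D^2g).
\end{equation}
We claim that
\begin{equation}\label{eq:tensor}
 J:=\E\tr(HB\tau^{-1}B)\le6\,\E f^2 .
\end{equation}

\textbf{Two identities.} Let $N=W^b\partial_b\tau$ and
$X=U_{jb}T_{jia}u_{iab}$. Since
$\partial_jLg=Lg_j+(\partial_j\tau^{ia})g_{ia}-g_j$, integration by parts gives
\[
 \E[W^bLu_b]=-\E[B^{jb}Lu_{jb}]-\E X+\E|U|^2,\qquad
 -\E[B^{jb}Lu_{jb}]=\E\big[|D^3u|^2+2X\big].
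\]
Therefore
\begin{equation}\label{eq:I}
 \E|\nabla F|^2-\E\tr(NU)=\E\big[|D^3u|^2+X+|U|^2\big].
\end{equation}
Next, multiply (c) by $(U\tau U)_{ab}$ and integrate the left side by parts.
This yields
\begin{equation}\label{eq:II}
 J=\E\big[|U|^2-2X-Y\big],\qquad
 Y=T_{lab}U_{ac}T_{lcd}U_{db}+T_{aij}T_{bij}(U^2)_{ab}.
\end{equation}
At a point, diagonalize $U$ with eigenvalues $\lambda_i$, and let
$S_{ijl}=\frac13(\lambda_i+\lambda_j+\lambda_l)T_{ijl}$ (no sum). By symmetry,
$X=\langle S,D^3u\rangle$ and
\[
 Y=\frac16\sum_{i,j,l}\big[(\lambda_i+\lambda_j+\lambda_l)^2
   +\lambda_i^2+\lambda_j^2+\lambda_l^2\big]T_{ijl}^2\ge2|S|^2 .
\]
Combining \eqref{eq:II} with twice \eqref{eq:I}, we obtain
\begin{equation}\label{eq:comb}
 J+\E|U|^2+2\,\E|D^3u+S|^2\le2\,\E|\nabla F|^2-2\,\E\tr(NU).
\end{equation}

Now apply \eqref{eq:dd} with $F$ in place of both $u$ and $g$. This gives
$\E|D^2F|^2+\E|\nabla F|^2=\E f^2$. Also, at a point where $\tau=I$, the matrix
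$DW=N+D^2F$ is symmetric. The flat Bochner identity
$\E(\dv_\mu W)^2=\E\tr((DW)^2)+\E\,W^THW$ thus gives
$\E|N+D^2F|^2\le\E f^2$. It follows that $\E|N|^2\le4\E f^2$, so the right
side of \eqref{eq:comb} is at most $6\E f^2+\E|U|^2$. This proves
\eqref{eq:tensor}.

\textbf{Duality.} Let $H_1=D^2V_1$, so that $0\preceq H_1\preceq H$. By
\eqref{eq:dd}, Cauchy--Schwarz, \eqref{eq:tensor} and (a),
\[
 (\E fV_1)^2\le\E\tr(H_1\tau)\cdot\E\tr(H_1B\tau^{-1}B)
 \le6\,\E[x\cdot\nabla V_1]\cdot\E f^2 .
\]
It remains to show that the functions $f=L(L+1)u$ are dense in the orthogonal
complement of the affine functions. The metric $\tau^{-1}$ is complete, so
$C_c^\infty$ is a core for the self-adjoint operator $L^2$~\cite{Che}, and
hence for $L(L+1)$. If $g\in L^2(\mu)$ is orthogonal to every such $f$, it is
therefore in the kernel of $L(L+1)$, and is a limit in graph norm of functions
$u_j\in C_c^\infty$. By \eqref{eq:dd},
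$\E|D^2u_j|^2=\E[u_jL(L+1)u_j]\to0$. Thus $g$ is affine.
\end{proof}

\section{Facets and covariance}\label{sec:facets}
In this section we construct admissible weights with $\Lambda(w)\le C\ln n$.
We have not tried to remove the logarithm from the following lemma.

\begin{lemma}\label{lem:lyz}
For every polytope $K\subset\R^n$,
\[
 \sum_i\frac{\rho_i}{h_i}\,a_ia_i^T\preceq288(1+\ln n)\,\Sigma^{-1}.
\]
\end{lemma}
\begin{proof}
The statement is affine invariant, so assume that $K$ is centered and
$\Sigma=I$. Then $|a_i|\le h_i$ by Fact~\ref{f:1d}. Fix a unit vector $\theta$.
For $0<\lambda\le1$ put
\[
 I_\lambda=\{i:a_i\cdot\theta\ge\lambda h_i\},\qquad
 A(\lambda)=\sum_{i\in I_\lambda}\rho_i\,a_i\cdot\theta .
\]
Clearly $A(\lambda)\le\sum_i\rho_ih_i=n$. We will show that
$A(\lambda)\le144/\lambda$. This gives
\[
 \sum_{i:\,a_i\cdot\theta>0}\frac{\rho_i}{h_i}(a_i\cdot\theta)^2
 =\int_0^1A(\lambda)\,d\lambda\le144(1+\ln n),
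\]
and adding the same bound for $-\theta$ proves the lemma.

We may assume $A:=A(\lambda)\ge10$. Write $x=y+t\theta$ with $y\perp\theta$,
and define
\[
 g_i(y)=\frac{s_i(y)}{a_i\cdot\theta},\qquad
 g=\min_{i\in I_\lambda}g_i,\qquad D(x)=g(y)-t .
\]
On $K$ we have $D\ge0$, and the subset $\{D\ge r\}$ is obtained by tightening
each constraint $i\in I_\lambda$ by $r\,a_i\cdot\theta$. By concavity and
\eqref{eq:rho}, $\pi(D\ge r)\le e^{-Ar}$.

Let $\kappa=A/4$, and let $\nu$ be the probability measure proportional to
$e^{\kappa D}\pi$. The tail bound gives $\E_\pi e^{\kappa D}\le4/3$ and
$\E_\pi e^{2\kappa D}\le2$. Thus $\nu\ge\frac34\pi$ and
$\|d\nu/d\pi-1\|_{L^2(\pi)}\le1$. By the second bound, the barycenter
$\bar y+\bar t\theta$ of $\nu$ has norm at most $1$.

The $y$-marginal of $\nu$ has density proportional to
$e^{\kappa g(y)}\int e^{-\kappa t}1_K(y+t\theta)\,dt$. The integral is
log-concave in $y$ by Pr\'ekopa's theorem, so Lemma~\ref{lem:summand} applies
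with $V_1=-\kappa g$. If $i$ is the unique minimizing index at $y$, then
\[
 -(y-\bar y)\cdot\nabla g(y)=g_i(\bar y)-g(y)
 \le\frac{h_i+|a_i|}{a_i\cdot\theta}-t\le\frac2\lambda-t .
\]
Hence $\inf_\ell\E_\nu(g-\ell)^2\le18/(\kappa\lambda)$, the infimum being over
affine functions of $y$.

On the other hand, $\|t-\ell(y)\|_{L^2(\pi)}\ge1$ by isotropy, and
$\|D\|_{L^2(\pi)}\le\sqrt2/A$. Since $g=t+D$, we get
$\E_\nu(g-\ell)^2\ge\frac34(1-\sqrt2/10)^2\ge\frac12$. Thus
$\kappa\le36/\lambda$, as required.
\end{proof}

The margin is chosen so that every facet of the inner polytope takes the same
share of the loss of volume.

\begin{lemma}\label{lem:weights}
There is a margin $d^*$ for which the weights $w_i=1/(md_i^*h_i)$ satisfy
$\Lambda(w)\le C\ln n$.
\end{lemma}
\begin{proof}
Let $d^*$ maximize $\ln\vol(K_d)+\frac1{4m}\sum_i\ln d_i$. The maximum is
attained, since the domain is bounded and the function tends to $-\infty$ at
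its boundary. Let $Q=K_{d^*}$. By \eqref{eq:rho}, $\rho_i(Q)d_i^*=1/(4m)$ for
every $i$. The concave function $r\mapsto\ln\pi(K_{rd^*})$ therefore has
derivative $-1/4$ at $r=1$. So $\pi(Q)\ge e^{-1/4}>3/4$, and $d^*$ is a margin.

The mean slacks of $Q$ satisfy
$h_i(Q)=\E_{\pi_Q}(s_i-d_i^*)\le\frac43h_i$, and Fact~\ref{f:1d} gives
$\Sigma_Q\succeq c\Sigma$. Lemma~\ref{lem:lyz}, applied to $Q$, now gives
\[
 G_w=4\sum_i\frac{\rho_i(Q)}{h_i}a_ia_i^T
 \preceq\frac{16}3\sum_i\frac{\rho_i(Q)}{h_i(Q)}a_ia_i^T
 \preceq C\ln n\cdot\Sigma^{-1}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:compute}
Given $Cm$ independent samples from $\pi$, one can compute in polynomial time
weights that, with probability at least $0.9$, are admissible and satisfy
$\Lambda(w)\le C\ln n$.
\end{proposition}
\begin{proof}
Hats denote empirical quantities. With probability at least $0.9$, the
following three statements hold. First,
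$\frac12\Sigma\preceq\hat\Sigma\preceq2\Sigma$, by~\cite{ALPT} and $m>n$.
Second, $\frac12h_i\le\hat h_i\le2h_i$ for all $i$, by Chebyshev's inequality
and Fact~\ref{f:1d}. Third, $|\hat\pi(K_d)-\pi(K_d)|\le0.01$ for all $d$,
because the sets $K_d$ are preimages of orthants in $\R^m$ and so have VC
dimension at most $m$.

For $z\in(0,\infty)^m$ let
\[
 \phi(z)=\E_\pi\max_i(1-z_is_i)_+=\int_0^1\big(1-\pi(K_{r/z})\big)\,dr ,
\]
where $r/z=(r/z_i)_i$. Then $|\hat\phi-\phi|\le0.01$. Minimize $\lambda\ge1$,
to within a factor of two, subject to
\[
 z\ge0,\qquad\hat\phi(z)\le0.1,\qquad
 \sum_i\frac{z_i}{m\hat h_i}a_ia_i^T\preceq\lambda\hat\Sigma^{-1}.
\]
This is a semidefinite program. By \eqref{eq:margin} and
Lemma~\ref{lem:weights}, the point $z=20/d^*$ is strictly feasible with
$\lambda\le C\ln n$. Any feasible $z$ is positive and satisfies
$1-\pi(K_{1/(2z)})\le2\phi(z)\le0.22$. Thus $1/(2z)$ is a margin, and the
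weights $w_i=4z_i/(m\hat h_i)$ are admissible, with $\Lambda(w)\le8\lambda$.
\end{proof}

\section{The Dirichlet form of the walk}\label{sec:dirichlet}
We begin with a trace inequality. It says that if the facets can be moved
inwards by given amounts without losing much volume, then the boundary integral
weighted by those amounts obeys a dimension-free bound. In this section, $L^p$
norms are taken with respect to $\pi_Q$.

\begin{lemma}\label{lem:trace}
Let $Q=K_d$ have non-empty interior, and let $t\in[0,\infty)^m$ satisfy
$\pi_Q(K_{d+t})\ge1/2$. For every bounded $g\in H^1(Q)$ and every $p\ge2$,
\[
 \sum_it_i\int g^2\,d\sigma_i^Q\le\|g\|_2^2
 +Cp\sqrt{C_P(Q)}\;\|\nabla g\|_2\,\|g\|_2^{1-1/p}\|g\|_\infty^{1/p}.
\]
\end{lemma}
\begin{proof}
Let $\nabla\varphi$, with $\varphi$ convex and Lipschitz, be the Brenier map
from $\pi_Q$ to the uniform distribution on $K_{d+t}$. Put
$Z(x)=\nabla\varphi(x)-x$. For $0<\eta<1$ the point $x+\eta Z(x)$ lies in
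$K_{d+\eta t}$. Moreover,
$\det((1-\eta)I+\eta D^2\varphi)\ge(\det D^2\varphi)^\eta\ge2^{-\eta}$ almost
everywhere. By McCann's change of variables formula~\cite{McC}, the law of
$x+\eta Z(x)$ has density at most $2^\eta$ with respect to $\pi_Q$. Hence
\[
 \int g(x+\eta Z(x))^2\,d\pi_Q\le2^\eta\int_{K_{d+\eta t}}g^2\,d\pi_Q ,
\]
with equality at $\eta=0$. For smooth $g$, differentiation at $\eta=0$ gives
\begin{equation}\label{eq:tr}
 \sum_it_i\int g^2\,d\sigma_i^Q\le\|g\|_2^2+2\|\nabla g\|_2\,\|gZ\|_2 .
\end{equation}
As $Z$ is bounded, this extends to $g\in H^1(Q)$.

It remains to bound the moments of $Z$ (compare~\cite{CF}, where displacement
bounds are derived from concentration). Let $\psi=|x|^2/2-\varphi$, normalized
to have median zero under $\pi_Q$. Then $\nabla\psi=-Z$, and convexity of
$\varphi$ gives $|Z(x)|^2\le2\psi(x)-2\psi(x+Z(x))$. The law of $x+Z(x)$ is at
most $2\pi_Q$. By Fact~\ref{f:lp},
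\[
 \|Z\|_{2p}^2\le6\|\psi\|_p\le6p\sqrt{C_P(Q)}\,\|Z\|_p
 \le6p\sqrt{C_P(Q)}\,\|Z\|_{2p}.
\]
Finally, H\"older's inequality gives
$\|gZ\|_2\le\|Z\|_{2p}\|g\|_2^{1-1/p}\|g\|_\infty^{1/p}$. Substitute these two
bounds into \eqref{eq:tr}.
\end{proof}

\begin{lemma}\label{lem:dirichlet}
Let $w$ be admissible, and let $F:K\to[0,1]$ be a Borel function with
$\gamma=\Var_\pi F>0$. Then
\[
 \Dir(F)\ge\frac{c\,\gamma^2}{mn\,\Lambda(w)\ln(n/\gamma)} .
\]
\end{lemma}
\begin{proof}
Choose coordinates with $G_w=I$. Write $\Lambda=\Lambda(w)$ and
$\Dir=\Dir(F)$, and let $d$ be a margin witnessing admissibility. For each of
the finitely many unit directions $u$ of the walk, put $e_u=F-P_uF$.

\textbf{Step 1: choosing an inner polytope.} Let $r_0=\gamma/4\le1/16$. The
boundaries of the polytopes $K_{rd}$, $0<r<r_0$, are disjoint. So for any
$\psi\ge0$, the coarea formula gives
\[
 \int_0^{r_0}\pi(K_{rd})\sum_id_i\int\psi\,d\sigma_i^{K_{rd}}\;dr
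 \le\E_\pi\psi .
\]
Take $\psi=\E_ue_u^2$. By \eqref{eq:dir} and \eqref{eq:margin}, there is an
$r\in(0,r_0)$ such that $Q=K_{rd}$ and $\sigma_i=\sigma_i^Q$ satisfy
\begin{equation}\label{eq:good}
 \E_u\sum_id_i\int e_u^2\,d\sigma_i\le\frac{8\Dir}\gamma,\qquad
 \E_u\|e_u\|_2^2\le2\Dir .
\end{equation}
Let $f=F-\E_{\pi_Q}F$. Then $\gamma\le\E_\pi f^2\le\|f\|_2^2+r$, and so
$\|f\|_2^2\ge3\gamma/4$. Since
$\Sigma_Q\preceq2\Sigma\preceq2\Lambda I$, we have $C_P(Q)\le C\Lambda$ by
Theorem~\ref{thm:kls}, and $\diam Q\le Cn\sqrt\Lambda$ by~\cite{KLS}.

\textbf{Step 2: an identity for the variance.} Let $v$ be the vector field on
$Q$ given by Fact~\ref{f:neu}. It is tangent to $\partial Q$, with $\dv v=f$.
Put $g_u=u\cdot v$ and $\beta=\sqrt{\Lambda/n}\,\|f\|_2$. By that fact and
Observation~\ref{obs:iso},
\begin{equation}\label{eq:g}
 \E_u\|g_u\|_2^2\le C\beta^2,\qquad
 \E_u\|\nabla g_u\|_2^2\le\frac{\|f\|_2^2}n,\qquad
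 \|g_u\|_\infty\le Cn\sqrt\Lambda\le\frac{Cn^{3/2}}{\sqrt\gamma}\beta .
\end{equation}
The same observation gives $f=n\,\E_u\partial_ug_u$. Since $P_uF$ is constant
on chords parallel to $u$, integration along these chords gives
\[
 \int P_uF\;\partial_ug_u\,d\pi_Q
 =\sum_i(a_i\cdot u)\int P_uF\;g_u\,d\sigma_i .
\]
Also $n\,\E_u[(a_i\cdot u)g_u]=a_i\cdot v=0$ holds $\sigma_i$-almost
everywhere. After averaging over $u$, we may therefore replace $P_uF$ on the
right by $P_uF-F=-e_u$. Writing $F=e_u+P_uF$ in
$\|f\|_2^2=\int Ff\,d\pi_Q$, we arrive at
\begin{equation}\label{eq:id}
 \|f\|_2^2=n\,\E_u\int e_u\,\partial_ug_u\,d\pi_Q
 -n\,\E_u\sum_i(a_i\cdot u)\int e_ug_u\,d\sigma_i .
\end{equation}
By Cauchy--Schwarz, \eqref{eq:good} and \eqref{eq:g},
\begin{equation}\label{eq:cs}
 \|f\|_2^2\le\sqrt{2n\Dir}\,\|f\|_2+n\sqrt{8\Dir\,\Theta/\gamma},\qquad
 \Theta:=\E_u\sum_i\frac{(a_i\cdot u)^2}{d_i}\int g_u^2\,d\sigma_i .
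\end{equation}

\textbf{Step 3: the boundary term.} Let $C_0$ be the constant of
Fact~\ref{f:1d}. For a fixed $u$, set $t_i=(a_i\cdot u)^2/(8C_0md_i)$.
Admissibility gives
\[
 \sum_i\frac{t_i}{h_i}\le\frac1{8C_0}\sum_iw_i(a_i\cdot u)^2=\frac1{8C_0}.
\]
By Fact~\ref{f:1d} and a union bound, $\pi(K_{2t})\ge3/4$. Since
$K_{rd+t}\supseteq K_{2rd}\cap K_{2t}$, it follows that
$\pi_Q(K_{rd+t})\ge3/4-2r\ge1/2$. Thus Lemma~\ref{lem:trace} applies to $t$ and
$g_u$.

Take $p=\ln(n/\gamma)\ge\ln8>2$. The last bound in \eqref{eq:g} gives
$\|g_u\|_2^{1-1/p}\|g_u\|_\infty^{1/p}\le C(\|g_u\|_2+\beta)$. Averaging the
trace inequality over $u$ and using \eqref{eq:g} again,
\[
 \Theta\le Cm\Big(\beta^2+p\sqrt\Lambda\,\frac{\|f\|_2}{\sqrt n}\,\beta\Big)
 \le\frac{Cm\Lambda p}n\,\|f\|_2^2 .
\]
Substituting into \eqref{eq:cs} gives $\|f\|_2^2\le Cmn\Lambda p\,\Dir/\gamma$.
The lemma follows from $\|f\|_2^2\ge3\gamma/4$.
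\end{proof}

\section{Mixing time of the walk}
The following is the quantitative form of Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:main}
Let $K\subset\R^n$ be a polytope with $m$ facets, let $w$ be admissible, and
let $0<\eps<1/2$. If $\mu_0$ is $M$-warm and $\mu_k$ is the distribution after
$k$ steps of $\C_w$, then $d_{TV}(\mu_k,\pi_K)\le\eps$ whenever
\[
 k\ge C\,mn\,\Lambda(w)\,\frac{M^2}{\eps^2}\ln\frac{nM}\eps .
\]
Admissible weights with $\Lambda(w)\le C\ln n$ always exist. They can be
computed in polynomial time, with probability at least $0.9$, from $Cm$
independent samples from $\pi_K$.
\end{theorem}
\begin{proof}
The last two sentences are Lemma~\ref{lem:weights} and
Proposition~\ref{prop:compute}. For the first claim, let
$F_k=M^{-1}d\mu_k/d\pi=P^kF_0$. This function takes values in $[0,1]$. Put
$\gamma_k=\Var_\pi F_k$. As $P^2\preceq P$, we have
$\gamma_{k+1}\le\gamma_k-\Dir(F_k)$. As long as $\gamma_k\ge(\eps/M)^2$,
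Lemma~\ref{lem:dirichlet} therefore gives
\[
 \frac1{\gamma_{k+1}}\ge\frac1{\gamma_k}+\frac c{mn\,\Lambda(w)\ln(nM/\eps)} .
\]
After the stated number of steps, $\gamma_k\le(\eps/M)^2$. Then
$d_{TV}(\mu_k,\pi)\le\frac M2\sqrt{\gamma_k}\le\eps$.
\end{proof}

Weights that depend only on the mean slacks also give a bound free of $R$.

\begin{corollary}\label{cor:explicit}
Let $\alpha$ be the smallest fraction of $\vol(K)$ occupied by a cone from the
barycenter over a facet. With $w_i=1/h_i^2$, the walk $\C_w$ mixes from an
$M$-warm start in
\[
 \tilde O\big(\min\{m/\alpha,\;m^2n\}\,M^2/\eps^2\big)
\]
steps. In particular, $\tilde O(m^2M^2/\eps^2)$ steps suffice if the affine
symmetries of $K$ act transitively on its facets.
\end{corollary}
\begin{proof}
By Fact~\ref{f:1d}, $d_i=h_i/(4C_0m)$ is a margin. So $w'=4C_0w$ is admissible,
and it defines the same walk. Since $a_i^T\Sigma a_i\le h_i^2$, taking a trace
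gives $\Lambda(w')\le Cm$. Since $\rho_ih_i\ge n\alpha$, Lemma~\ref{lem:lyz}
gives $\Lambda(w')\le C\ln n/(n\alpha)$. In the transitive case, $\alpha=1/m$.
\end{proof}

\appendix
\section{Some standard inequalities}

\begin{fact}[Log-concave variables~\cite{LV,Lat}]\label{f:1d}
Let $\xi$ be a real random variable with a log-concave density. The density is
at most $(\Var\xi)^{-1/2}$. Consequently, conditioning on an event of
probability $q$ leaves a variance of at least $q^2\Var\xi/12$. If $\xi\ge0$ and
$\E\xi=h$, then $\Var\xi\le h^2$ and $\Pr[\xi\le t]\le C_0t/h$ for all
$t\ge0$, where $C_0\ge1$ is universal.
\end{fact}

\begin{fact}[$L^p$ Poincar\'e inequality]\label{f:lp}
If $\psi$ is Lipschitz with median zero under $\pi_Q$ and $p\ge2$, then
$\|\psi\|_p\le p\sqrt{C_P(Q)}\,\|\nabla\psi\|_p$.
\end{fact}
\begin{proof}
The function $g=\operatorname{sign}(\psi)|\psi|^{p/2}$ has median zero, so
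$\E g^2\le2\Var g$. By the Poincar\'e and H\"older inequalities,
$\|\psi\|_p^p\le\frac12p^2C_P(Q)\|\psi\|_p^{p-2}\|\nabla\psi\|_p^2$.
\end{proof}

\begin{fact}[The Neumann problem]\label{f:neu}
Let $Q$ be a convex body, and let $f$ be bounded with $\E_{\pi_Q}f=0$. There is
a field $v\in H^1(Q;\R^n)$ with $\dv v=f$ and zero normal component on
$\partial Q$, such that
\[
 \|v\|_2^2\le C_P(Q)\|f\|_2^2,\qquad
 \E_{\pi_Q}\|Dv\|_{\rm HS}^2\le\|f\|_2^2,\qquad
 \|v\|_\infty\le C\diam(Q)\|f\|_\infty .
\]
\end{fact}
\begin{proof}
Take $v=\nabla U$, where $\Delta U=f$ with Neumann boundary conditions. The
first bound is the spectral gap. The second is the $H^2$ estimate on convex
domains~\cite[Chapter 3]{Gri}. For the third, let $S_t$ be the Neumann heat
semigroup. Convexity gives
$\|\nabla S_tg\|_\infty\le\|g\|_\infty/\sqrt{2t}$~\cite[Section 4.7]{BGL}.
Hence the oscillation of $S_tf$ at least halves over each time interval of
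length $(\diam Q)^2$. Now integrate $v=-\int_0^\infty\nabla S_tf\,dt$.
\end{proof}

\end{document}
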